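\documentclass{amsart}
\usepackage{amsmath,amssymb,a4wide}
\newtheorem{thm}{Theorem}[section]
\newtheorem{obs}{Observation}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}

\title[Random stirring through renewal theory]{Sharp and re-entrant transitions for random stirring through renewal theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We ask whether infinite cycles in the random stirring (interchange) model, once present, persist at all later times. With a renewal decomposition along the branches of a tree, we show that in general they do not: on quasi-transitive graphs they can appear and disappear arbitrarily many times. We also prove that they do persist on every regular tree of degree at least $4$, which establishes Angel's conjecture in every degree except $3$. The same approach gives infinite cycles at large times on every supercritical Galton--Watson tree of finite mean.
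\end{abstract}
\maketitle

\section{Introduction}

We study whether the presence of infinite cycles in the \emph{random stirring model} is a monotone property of its time parameter. Our tool is the one that Gallo and Rodriguez \cite{GR} used for frog models. What happens along a fixed branch of a tree is encoded by a defective renewal sequence, and survival is decided by weighing its inter-arrival law against the number of branches.

Informally, the model has one particle on each vertex of a graph. Every edge rings at rate one, and the particles at its ends are then exchanged. After time $\beta$ the particles have undergone a random permutation $\pi_\beta$. T\'oth \cite{To} related the cycles of this permutation to the quantum Heisenberg ferromagnet, and Ueltschi \cite{Ue} embedded the model in a family of \emph{random loop models} indexed by $u\in[0,1]$.

The central question is for which $\beta$ there are infinite cycles. An extra transposition may merge two cycles or split one, so the usual couplings of percolation do not give a single critical time. Angel \cite{An} found infinite cycles on regular trees for a bounded range of $\beta$, and conjectured that the transition there is unique. Write $\bT_d$ for the regular tree of degree $d+1$. Hammond obtained infinite cycles for large $\beta$ \cite{Ha1} and proved the conjecture for $d\ge764$ \cite{Ha2}. Bj\"ornberg and Ueltschi \cite{BU} and Hammond and Hegde \cite{HH} treated general $u$ for large $d$. The strongest result we know is that of Betz, Ehlert, Lees and Roth \cite{BELR}. They prove that the transition is unique within the range $\beta\le d^{-1/2}$ for $d\ge3$ and, using \cite{HH}, that it is globally unique for $d\ge16$. On $\mathbb Z^d$, $d\geq5$, infinite cycles exist for large $\beta$ \cite{ES}. As far as we know, it was open whether monotonicity in $\beta$ holds on every graph.

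We answer this last question in the negative, and we prove uniqueness of the transition on $\bT_d$ for all $d\ge3$ and all $u$. We do not settle the case of $\bT_2$, nor that of general vertex-transitive graphs.

Section \ref{s:model} contains the definitions and the two main theorems. Section \ref{s:app} gives applications to subgraphs and to Galton--Watson trees. Section \ref{s:ren} is an interlude on the renewal structure, which is used in Section \ref{s:proofs} to prove the results.

\section{The random loop model}\label{s:model}

\subsection{Definition of the model}
Let $G=(\mathcal V,\mathcal E)$ be a connected, locally finite graph. Fix $\beta>0$ and $u\in[0,1]$, and put $\bS=\mathbb R/\beta\mathbb Z$. Each edge carries an independent Poisson process of rate one on $\bS$, whose points are called \emph{links}. Independently, each link is a \emph{cross} with probability $u$ and a \emph{double bar} otherwise.

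A point moves at unit speed along the circle $\{x\}\times\bS$. When it meets a link of an edge $xy$, it jumps to $y$. It keeps its direction at a cross and reverses it at a double bar. The trajectories, called \emph{loops}, partition $\mathcal V\times\bS$ up to the endpoints of links. A loop is either closed, and is then called finite, or visits infinitely many vertices. For $u=1$ the loops correspond to the cycles of $\pi_\beta$: the loop of a cycle of length $\ell$ occupies $\ell$ vertices at each time.

\begin{obs}\label{o:01}
A loop visits each vertex finitely many times. Hence changing the links of finitely many edges does not affect the existence of an infinite loop, and this event has probability $0$ or $1$. We write $I(G)$ for the set of $\beta$ at which the probability is $1$.
\end{obs}

\subsection{Results concerning monotonicity}
Our first result is that $I(G)$ need not be an interval. A graph is quasi-transitive if its automorphism group has finitely many orbits of vertices.

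\begin{thm}\label{t:re}
Let $u=1$. For every $r\ge1$ there are a connected quasi-transitive graph $G$ of bounded degree and times $0<\beta_1<\dots<\beta_{2r}$ such that, almost surely, $\pi_{\beta_i}$ has an infinite cycle if $i$ is odd and has only finite cycles if $i$ is even.
\end{thm}

The graph is a regular tree with finite cliques attached to its vertices. When the cliques at a vertex become supercritical, the probability that a loop is transmitted through that vertex is abruptly halved.

For the second result, consider the rooted tree in which every vertex has $d$ children, with root $o$. Call an edge \emph{single} if it carries exactly one link. Erase the links of all single edges, and let $\hat\gamma$ be the loop through $(o,0)$ in what remains. A single edge from $x$ to a child $y$, with its link at time $t$, is an \emph{exit} if $(x,t)\in\hat\gamma$. Let $f_k(\beta)$ be the probability that the $k$-th edge of a fixed branch is an exit.

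\begin{thm}\label{t:sharp}
For every $d\ge3$ and $u\in[0,1]$, the equation
\begin{equation}\label{e:crit}
\sum_{k\ge1}d^kf_k(\beta)=1
\end{equation}
has exactly one solution $\beta_c\in(0,\infty)$, and $I(\bT_d)=(\beta_c,\infty)$.
\end{thm}

\begin{obs}
Equation \eqref{e:crit} has the form of the critical equation of \cite{GR}. For loops, the criterion behind it (the first assertion of Lemma \ref{l:ren}) and the monotonicity of its left side on $(0,d^{-1/2}]$ are due to \cite{BELR}. The use of single edges goes back to \cite{An}. We reprove these facts for completeness. The new part of Theorem \ref{t:sharp} is the range $\beta>d^{-1/2}$ for $3\le d\le15$, which we reach by following the loop in both directions.
\end{obs}

\section{Applications}\label{s:app}

\subsection{Monotonicity in the graph}
The critical parameter of the frog model is not monotone in the graph \cite{FMS}. The construction behind Theorem \ref{t:re} gives an analogue for stirring.

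\begin{prop}\label{p:sub}
Let $u=1$. There are a quasi-transitive graph $G$, a regular tree $T\subset G$ and a time $\beta$ such that $\beta\in I(T)$ and $\beta\notin I(G)$.
\end{prop}

\subsection{Galton--Watson trees}
The theorem of \cite{Ha1} concerns trees in which every vertex has at least two children. For Galton--Watson trees, infinite loops were obtained in \cite{BEL} under quantitative conditions on the offspring law, and in \cite{KLM} when its mean is infinite. At large times, supercriticality is enough.

\begin{prop}\label{p:gw}
Let $u=1$ and let $T$ be a Galton--Watson tree with offspring mean in $(1,\infty)$. There is $\beta_0<\infty$ such that, for each $\beta\ge\beta_0$, we have $\beta\in I(T)$ almost surely on the event that $T$ is infinite.
\end{prop}

\section{Interlude: Renewal along a branch}\label{s:ren}

Let $T$ be a locally finite tree with root $o$. We allow a finite connected graph, called a \emph{decoration}, to be glued at each vertex of $T$, so that the edges of $T$ remain bridges. Let $G$ be the resulting graph. For $y\in T$, let $G_y$ consist of $y$, its descendants and their decorations.

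An infinite loop of $G$ is a loop of $G_y$, where $y$ is its vertex of $T$ nearest to the root, and it spends a positive time at $y$. By rotation invariance and Observation \ref{o:01},
\begin{equation}\label{e:root}
\beta\in I(G)\iff \bP\bigl(\text{the loop of $(y,0)$ in $G_y$ is infinite}\bigr)>0\ \text{ for some }y\in T.
\end{equation}
Unrooted regular trees reduce to this setting upon deleting one edge.

Let $\gamma$ be the loop through $(o,0)$. The \emph{reduced loops} are the loops obtained by erasing the links of the single edges of $T$. We define a family of \emph{individuals} as follows. The ancestor is $(o,0)$. Each exit $xy$ of its reduced loop $\hat\gamma$, with link at time $t$, gives an offspring $(y,t)$. This individual reproduces by the same rule in $G_y$, using the reduced loop through $(y,t)$.

\begin{lem}\label{l:dec}
The loop $\gamma$ is finite if and only if there are finitely many individuals and all their reduced loops are finite. In that case $\gamma$ is the union of these reduced loops.
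\end{lem}

\begin{proof}
Erase the link, at time $t$, of one single edge $xy$. Since $xy$ is a bridge, $(x,t)$ and $(y,t)$ now lie on different loops. If both are finite, restoring the link merges them into one finite loop. Otherwise, after restoring it, all their points lie on infinite loops. No other loop changes.

Suppose $\gamma$ is finite. Erasing the single links that it does not meet leaves it unchanged. Erasing the others one at a time breaks it into finitely many finite reduced loops. These are joined to each other by their exits, so they are the reduced loops of the individuals. Conversely, suppose that there are finitely many individuals, all with finite reduced loops. Restoring their exits one at a time gives a finite loop through $(o,0)$ that meets no other single link. This loop is $\gamma$.
\end{proof}

In particular, a finite loop that crosses a single edge comes back through the same link, and then continues as if the link were absent.

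For the rest of this section $G=T$ is a Galton--Watson tree, possibly the $d$-ary tree, and $\bP$ averages over the tree as well. The individuals then form a Galton--Watson process, because the subtrees below different exits are disjoint and do not influence the parent's reduced loop. Let $m_k$ be the expected number of offspring of the ancestor at depth $k$, and let $m=\sum_km_k\in[0,\infty]$. The expected number $S_n$ of individuals at depth $n$ satisfies the renewal equation
\begin{equation}\label{e:ren}
S_0=1,\qquad S_n=\sum_{k=1}^nm_kS_{n-k}.
\end{equation}
On the $d$-ary tree $m_k=d^kf_k$, and $d^{-n}S_n$ is the probability of a renewal at $n$ for the inter-arrival law $(f_k)$.

We will often use the following fact. Suppose $\gamma$ is a.s. finite. It remains so after erasing the links of finitely many given edges, since these edges are empty with positive probability, independently of the others. Let $e$ join $y$ to its parent. Traversed forwards from $(o,0)$, the loop $\gamma$ first enters $y$ through the first link of $e$ lying on the loop obtained by erasing the links of $e$. Therefore:
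\begin{itemize}
\item[(E)] Given the path of $\gamma$ up to its first visit to $y$, the other links of $e$ form a Poisson process of intensity at most one. The subtree below $y$ and its links are independent of these, and have their original law.
\end{itemize}
Let $Z_n$ be the expected number of vertices at depth $n$ visited by $\gamma$.

\begin{lem}\label{l:ren}
The loop $\gamma$ is a.s. finite if and only if $m\le1$. In that case $Z_n\le e^\beta$ for all $n$.
\end{lem}

\begin{proof}
If $m>1$, there are infinitely many individuals with positive probability, and Lemma \ref{l:dec} applies.

Suppose $m\le1$. The ancestor has no offspring with positive probability, so there are a.s. finitely many individuals. To see that their reduced loops are finite, condition on the tree and fix an edge $e$ from $x$ to a child $y$. Let $\ell_e$ be the time spent at $x$ by the reduced loop of $(o,0)$ after the links of $e$ are erased. Then $e$ is an exit with probability $e^{-\beta}\bE\ell_e$, while $\hat\gamma$ visits $y$ with probability at most $\bE\ell_e$. Summing over $e$ and averaging, $\hat\gamma$ visits at most $1+e^\beta m$ vertices in expectation. By Lemma \ref{l:dec}, $\gamma$ is a.s. finite.

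Finally, \eqref{e:ren} gives $S_n\le1$ by induction. By (E), the edge above a visited vertex is single with conditional probability at least $e^{-\beta}$. The vertex then carries an individual, so $e^{-\beta}Z_n\le S_n$.
\end{proof}

The next lemma is our source of lower bounds on $Z_n$. That a finite loop must come back, and may reach new vertices in doing so, was already exploited in \cite{Ha1,HH}. Here we obtain the last return by running the loop backwards.

\begin{lem}\label{l:two}
Suppose $\gamma$ is a.s. finite, and condition on its visiting a vertex $y\ne o$. Erase the links between $y$ and its $\xi$ children. Let $\gamma'$ be the resulting loop through $(o,0)$, and let $L$ be the time it spends at $y$. List the erased links lying on $\gamma'$ in their order along $\gamma'$, and record the corresponding children as a word.
\begin{enumerate}
\item[(a)] We have $\bP(L>s)\ge e^{-s}$ for $0\le s<\beta$, and $L=\beta$ if the edge above $y$ is single.
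\item[(b)] Given $\gamma'$ and $\xi$, the word consists of a Poisson$(\xi L)$ number of independent uniform letters.
\item[(c)] The loop $\gamma$ visits the first and the last letter of the word.
\end{enumerate}
\end{lem}

\begin{proof}
The loops $\gamma$ and $\gamma'$ agree up to the first visit to $y$, so the conditioning does not involve the erased links. This gives (b). After entering $y$, the loop $\gamma'$ stays there until it next meets a link of the edge above $y$, so (a) follows from (E). The loop $\gamma'$ is closed. Traversed from $(o,0)$ in either direction, it agrees with $\gamma$ until it meets an erased link. This gives (c).
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

We begin with the decorations for Theorem \ref{t:re}, taking $u=1$. Given $b\in(1,2)$, $\varepsilon\in(0,1/2)$ and a large integer $\Delta$, put
\[
D=\lceil\varepsilon^{-5/2}\rceil,\qquad N=\lfloor\Delta/b\rfloor,\qquad M=\lfloor\varepsilon\Delta\rfloor.
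\]
The graph $H(b)$ consists of a vertex $x$ and $D$ disjoint cliques of size $N$, with $x$ joined to $M$ vertices of each clique. Run the model on $H(b)$ with $\beta=c/\Delta$. Let $h(b,c)$ be the expected fraction of $\{x\}\times\bS$ lying on the loop through $(x,0)$. Equivalently, it is the probability that two independent uniform points of this circle lie on the same loop.

\begin{lem}\label{l:gadget}
Fix distinct $b,c\in(1,2)$. Put $h_\infty(b,c)=1$ if $c<b$, and $h_\infty(b,c)=1/2$ if $c>b$. Then
\[
\lim_{\varepsilon\to0}\ \limsup_{\Delta\to\infty}\ |h(b,c)-h_\infty(b,c)|=0.
\]
\end{lem}

\begin{proof}
We show that the cliques act on the circle of $x$ as random chords, and then count loops as in a random gluing of a polygon. Random surfaces are also used for stirring in \cite{KLM}.

\emph{One clique.} Let $\ell_1\ge\ell_2\ge\dots$ be the cycle lengths produced by the links inside one clique. The number of these links is $(a+o(1))N/2$ in probability, where $a=c/b$. For $a>1$, Schramm's theorem \cite{Sc} states that $(\ell_i/(\zeta N))_i$ converges in law to the Poisson--Dirichlet distribution with parameter $1$, where $\zeta>0$ solves $1-\zeta=e^{-a\zeta}$. Under this distribution the sum of squares has mean $1/2$. For $a<1$, each cycle lies in a component of a subcritical Erd\H{o}s--R\'enyi graph, so $\ell_1/N\to0$ in probability. Hence
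\[
N^{-2}\,\bE\sum_i\ell_i^2\longrightarrow\eta:=\begin{cases}\zeta^2/2,&c>b,\\0,&c<b.\end{cases}
\]
For distinct vertices $v,v'$ of the clique, let $\eta_N(t,t')$ be the probability that $(v,t)$ and $(v',t')$ lie on the same loop of the clique. By symmetry it does not depend on $v,v'$. For any $t,t'$, exactly $\sum_i\ell_i^2$ ordered pairs of vertices have this property, and at most $N$ of them are diagonal. Thus $\eta_N(t,t')\to\eta$ uniformly in $t,t'$.

\emph{Reduction to chords.} The number of links between $x$ and a given clique is Poisson with mean $M\beta\to\varepsilon c$. Erase all these links if there are at least three, or if two lie on the same edge. The probability that this affects some clique is at most
\[
D(M\beta)^3/6+DM\beta^2/2=O(\varepsilon^{1/2})+o(1).
\]
A clique with one link to $x$ returns the loop to the point from which it left. So does a clique with two links that land on different loops of the clique. If two links, at times $t$ and $t'$, land on the same loop, they act as a \emph{chord}: a loop arriving at $(x,t)$ resumes from $(x,t')$, and conversely. The cliques are independent. By the uniform convergence of $\eta_N$, the set of chords converges in total variation, after rescaling time, to $K$ chords with independent uniform endpoints, where
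\[
K\sim\operatorname{Bin}\bigl(D,\ \eta\, e^{-\varepsilon c}(\varepsilon c)^2/2\bigr).
\]
If $c<b$, then $K=0$ and the lemma follows. If $c>b$, then $K\to\infty$ in probability as $\varepsilon\to0$.

\emph{Many chords.} For a circle with $k$ uniform chords, let $C_k$ be the number of loops, and let $h_k$ be the probability that two uniform points lie on the same loop. It remains to show that $h_k\to1/2$. A new chord splits a loop if both its ends lie on that loop, and merges two loops otherwise. So
\[
2h_k-1=\bE C_{k+1}-\bE C_k.
\]
We have $C_0=1$. For $k\ge1$, $C_k$ is the number of cycles in the product of a fixed $2k$-cycle and a uniform fixed-point-free involution. The Harer--Zagier formula \cite{HZ} states that
\[
1+2\sum_{k\ge0}\bE\bigl[z^{C_k}\bigr]\,w^{k+1}=\Bigl(\frac{1+w}{1-w}\Bigr)^z.
\]
Differentiate at $z=1$ and multiply by $(1-w)/2$. This identifies $\bE C_{k+1}-\bE C_k$ as the coefficient of $w^{k+2}$ in $(1+w)\operatorname{artanh}w$. That coefficient is $1/(k+1)$ or $1/(k+2)$ according to the parity of $k$. Hence $h_k\to1/2$.
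\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:re}}]
There are three steps. (1) We define the graph and the times. (2) We compute the mean matrix of the individuals. (3) We show that its Perron root crosses $1$ back and forth.

For the first step, put $a_j=2r/(2r-j)$ for $0\le j\le r$, so that $a_0=1$ and $a_r=2$. Choose numbers
\[
a_{j-1}<s_j<b_j<t_j<a_j,\qquad 1\le j\le r.
\]
Let $\Delta=rn$ with $n$ large, and let $T$ be the regular tree of degree $\Delta$. Colour its vertices with $1,\dots,r$ so that every vertex has exactly $n$ neighbours of each colour. To each vertex of colour $j$ glue a copy of $H(b_j)$ at its vertex $x$, and call the result $G$. The colour-preserving automorphisms of $T$ are transitive on each colour class and extend to $G$. So $G$ is quasi-transitive. Set $\beta_{2j-1}=s_j/\Delta$ and $\beta_{2j}=t_j/\Delta$.

For the second step, let $\beta=c/\Delta$ be one of these times. Delete an edge of $T$ and root the two halves at its endpoints. Give a vertex the type $(i,j)$ if it has colour $j$ and its parent has colour $i$, regarding each root as the parent of the other. The individuals form a multitype Galton--Watson process. Let $\mathbf M$ be its mean matrix.

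Consider an individual at a vertex $y$ of type $(i,j)$. Let $V$ be the number of vertices of $T$ reached from $y$, including $y$, by going down edges with at least two links. These vertices form a branching process with mean at most $\Delta\beta^2/2\le2/\Delta$. Hence the reduced loop is a.s. finite, and
\[
\bE[V;V\ge2]\le2\,\bE[V-1]=O(1/\Delta).
\]
Given these $V$ vertices, the expected number of single edges leaving them downwards is at most $V\Delta\beta\le2V$. So the event $\{V\ge2\}$ contributes $O(1/\Delta)$ to $\mathbf M$.

On $\{V=1\}$, the reduced loop is a loop of the decoration at $y$. Given this event, each edge from $y$ to a child is an exit with probability $h(b_j,c)\,\beta/(1+\beta)$. There are $n$ or $n-1$ children of each colour. Therefore
\begin{equation}\label{e:matrix}
\mathbf M\bigl((i,j),(j',l)\bigr)=\mathbf 1\{j'=j\}\,\frac cr\,h(b_j,c)+O(1/\Delta).
\end{equation}

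For the last step, take $\varepsilon$ small and then $n$ large. By Lemma \ref{l:gadget}, at each of the $2r$ times, $\mathbf M$ is as close as we wish to the matrix with entries $\mathbf 1\{j'=j\}\,c\,h_\infty(b_j,c)/r$. This matrix has the positive right eigenvector $(i,j)\mapsto h_\infty(b_j,c)$, so its Perron root is
\[
\lambda(c)=\frac cr\sum_{j=1}^rh_\infty(b_j,c)=c\Bigl(1-\frac{\#\{j:b_j<c\}}{2r}\Bigr).
\]
Now $\lambda(s_j)=s_j/a_{j-1}>1$ and $\lambda(t_j)=t_j/a_j<1$. By continuity of the spectral radius, the Perron root of $\mathbf M$ exceeds $1$ at $\beta_{2j-1}$ and is less than $1$ at $\beta_{2j}$.

All entries of $\mathbf M^2$ are positive. So, from any initial type, the individuals survive with positive probability in the first case and die out a.s. in the second \cite[Chapter V]{AN}. Lemma \ref{l:dec} and \eqref{e:root} complete the proof.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{p:sub}}]
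Take $G$ and $T$ as above, and $\beta=\beta_2\notin I(G)$. For the undecorated tree, \eqref{e:matrix} holds with $h=1$. The Perron root then tends to $t_1>1$, so $\beta\in I(T)$ when $n$ is large.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t:sharp}}]
Write $m(\beta)=\sum_kd^kf_k(\beta)$. By \eqref{e:root} and Lemma \ref{l:ren}, $I(\bT_d)=\{\beta:m(\beta)>1\}$. Put
\[
\beta_*=d^{-1/2}\quad\text{for }d\ge4,\qquad\beta_*=0.66\quad\text{for }d=3.
\]
We show that (1) $m>1$ on $[\beta_*,\infty)$, and (2) $m$ crosses the level $1$ exactly once on $(0,\beta_*]$.

For the first step, let $\beta\ge\beta_*$ and suppose that $m(\beta)\le1$. Then $\gamma$ is a.s. finite and $(Z_n)$ is bounded. Apply Lemma \ref{l:two} at a visited vertex $y\ne o$. Given $L$, the expected number of distinct children among the first and last letters is
\[
g(L)=1-e^{-dL}+\Bigl(1-\frac1d\Bigr)\bigl(1-(1+dL)e^{-dL}\bigr).
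\]
Here $g(0)=0$ and $g'(s)=d(1+(d-1)s)e^{-ds}$. By part (a) of the lemma, $Z_{n+1}\ge\kappa Z_n$ for $n\ge1$, where, with $w=(d+1)\beta$,
\begin{equation}\label{e:kappa}
\kappa=\int_0^\beta g'(s)e^{-s}\,ds=\frac d{d+1}\bigl(1-e^{-w}\bigr)+\frac{d(d-1)}{(d+1)^2}\bigl(1-(1+w)e^{-w}\bigr).
\end{equation}
This expression increases in $d$ and in $w$. For $d\ge4$ we have $w\ge\sqrt d+1/\sqrt d\ge5/2$, so
\[
\kappa\ge\tfrac45\bigl(1-e^{-5/2}\bigr)+\tfrac{12}{25}\bigl(1-\tfrac72e^{-5/2}\bigr)>1.07.
\]
Since $Z_1>0$, this contradicts the boundedness of $(Z_n)$.

For $d=3$ we count a few more children. With conditional probability at least $e^{-\beta}$, the edge above $y$ is single, and the word then lists all links between $y$ and its children. Suppose that the word has one of the forms
\[
abc,\qquad aabc,\qquad baac,\qquad bcaa,
\]
with $a,b,c$ distinct. Single edges return the loop to where it left. So, traversing $\gamma$ forwards and backwards, we see that it visits all three children, whereas $g$ counted two. These words have total probability
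\[
\Bigl(\beta^3+3\cdot\frac{\beta^4}{2}\cdot\frac12\Bigr)e^{-3\beta}.
\]
Adding this contribution to \eqref{e:kappa} gives $Z_{n+1}\ge\kappa'Z_n$, with
\[
\kappa'=\frac98-\frac{e^{-4\beta}}8\bigl(9+12\beta-8\beta^3-6\beta^4\bigr).
\]
The polynomial decreases on $[0.66,\infty)$ and is less than $13.5$ at $0.66$, while $e^{2.64}>14$. So $\kappa'>1$, which is again a contradiction.

For the second step, let $\beta\le\beta_*$. Let $C$ be the cluster of $o$ formed by edges with at least two links. It has finite expected size, because $d\beta^2/2<1$. If $C$ has $k$ edges, then $p=d+(d-1)k$ edges leave it. In particular $m(\beta)\le\beta\,\bE p$, which is finite and tends to $0$ with $\beta$.

Condition on $C$ and on the number of links on each of its edges, and let $N\ge2k$ be their total. This event has probability proportional to $\beta^Ne^{-\beta k}((1+\beta)e^{-\beta})^p$. After rescaling time by $\beta$, the conditional law of $\hat\gamma$ does not depend on $\beta$. Each leaving edge is single with conditional probability $\beta/(1+\beta)$, and its link is then uniform. So $m(\beta)$ is a sum of terms
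\[
\text{const}\cdot\beta^{N+1}(1+\beta)^{p-1}e^{-\beta(p+k)},
\]
with nonnegative constants not depending on $\beta$. For such a term $\phi\neq0$,
\begin{equation}\label{e:log}
\frac{\beta\phi'(\beta)}{\phi(\beta)}\ge A+kB,\qquad A=\frac{1-d\beta^2}{1+\beta},\qquad B=2-\beta-\frac{(d-1)\beta^2}{1+\beta}.
\end{equation}
Both $A$ and $B$ are positive for $\beta<d^{-1/2}$. Hence $m$ is strictly increasing on $(0,d^{-1/2}]$.

It remains to consider $d=3$ on $J=[3^{-1/2},0.66]$. The functions $A$ and $B$ decrease, so $A>-0.185$ and $B>0.815$ on $J$. The term with $k=0$ is $\phi_0(\beta)=3\beta(1+\beta)^2e^{-3\beta}$. It is maximal at $3^{-1/2}$, where it is less than $0.763$. Suppose that $\beta,\beta e^s\in J$, with $s>0$ and $m(\beta)\ge1$. By \eqref{e:log},
\begin{align*}
m(\beta e^s)&\ge\phi_0(\beta)\,e^{-0.185s}+\bigl(m(\beta)-\phi_0(\beta)\bigr)e^{0.63s}\\
&\ge m(\beta)+s\bigl(0.63\,m(\beta)-0.815\cdot0.763\bigr)>1.
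\end{align*}
Thus, for every $d\ge3$, $m(\beta)\ge1$ implies that $m>1$ on $(\beta,\beta_*]$.

All terms with $k\ge1$ increase on $(0,\beta_*]$. So the series converges uniformly there, and $m$ is continuous. As $m(0+)=0$ and $m(\beta_*)>1$, there is a smallest $\beta_c<\beta_*$ with $m(\beta_c)=1$. We have shown that $m<1$ before $\beta_c$ and $m>1$ after it.
\end{proof}

\begin{obs}
For $d=2$, the constant \eqref{e:kappa} increases only to $8/9$ as $\beta\to\infty$. This is why the argument leaves $\bT_2$ open.
\end{obs}

\begin{proof}[{\bf Proof of Proposition \ref{p:gw}}]
Consider the random walk on $T$ that starts at the root, crosses each incident edge at rate one, and is killed at rate one while at the root. Let $\alpha$ be the probability, averaged over $T$, that it is never killed. Supercritical Galton--Watson trees are a.s. transient on survival \cite{LP}, so $\alpha>0$. Let $\alpha_j(\beta)$ be the probability that the walk reaches depth $j$, alive, before time $\beta$. Then $\lim_{\beta\to\infty}\alpha_j(\beta)\ge\alpha$ for each $j$.

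Let $\beta>1$ and suppose that $\gamma$ is a.s. finite. Since $u=1$, the loop always moves forwards in time. So, for $\beta$ units of time after first entering a subtree, it moves there as a random walk until it leaves. By (E), it leaves no sooner than the walk above is killed.

Let $\tau(y)$ be the time that $\gamma$ takes to reach $y$. Call a visited vertex $y$ with parent $x$ \emph{late} if $\tau(y)\ge\tau(x)+\beta$. Let $Y_n$ be the expected number of late vertices at depth $n$.

Lateness of $y$ is determined by the path up to $\tau(y)$. Given that $y$ is late, with probability at least $\alpha_j(\beta)$ some vertex $z$ lying $j$ levels below $y$ has $\tau(z)<\tau(y)+\beta$. Then $y$ is the last late vertex on the path from $o$ to $z$, so different $y$ give different $z$. This yields the renewal inequality
\begin{equation}\label{e:late1}
Z_n\ge\sum_{j=0}^{n-1}\alpha_j(\beta)\,Y_{n-j}.
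\end{equation}

Next apply Lemma \ref{l:two} at a visited vertex $y\ne o$. The word has distinct first and last letters $z,z'$ with probability at least
\[
\delta:=\tfrac12\,e^{-1}(1-3e^{-2})\,\bP(\xi\ge2)>0.
\]
Condition on $\gamma'$, on $\xi$ and on these two links. The other links of $yz$ are Poisson with intensity at most one, and the subtree below $z$ is unexplored. So, with probability at least $\alpha$, the loop stays in that subtree for time $\beta$ after entering it. The vertex $z'$ is visited, by Lemma \ref{l:two}(c), and it is then late. Therefore
\begin{equation}\label{e:late2}
Y_{n+1}\ge\alpha\delta\,Z_n,\qquad n\ge1.
\end{equation}

Fix an integer $R\ge4/(\alpha^2\delta)$. Choose $\beta_0>1$ such that $\alpha_j(\beta_0)\ge\alpha/2$ for all $j<R$. For $\beta\ge\beta_0$ and $n>R$, \eqref{e:late1} and \eqref{e:late2} give
\[
Z_n\ge2\min(Z_{n-1},\dots,Z_{n-R}).
\]
All $Z_n$ are positive, so they are unbounded, contrary to Lemma \ref{l:ren}. Hence $\gamma$ is infinite with positive probability.

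Finally, the property $\beta\notin I(T)$ holds for finite trees, and it passes to the subtrees of the children of the root by Observation \ref{o:01}. Such an inherited property has probability $0$ or $1$ given survival \cite[Proposition 5.6]{LP}. We have just excluded the value $1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{An} O. Angel. Random infinite permutations and the cyclic time random walk. In \emph{Discrete Random Walks (Paris, 2003)}, DMTCS Proc. AC (2003), 9--16.
\bibitem{AN} K. B. Athreya and P. E. Ney. \emph{Branching Processes}. Springer, 1972.
\bibitem{BEL} V. Betz, J. Ehlert and B. Lees. Phase transition for loop representations of quantum spin systems on trees. \emph{J. Math. Phys.} 59 (2018), 113302.
\bibitem{BELR} V. Betz, J. Ehlert, B. Lees and L. Roth. Sharp phase transition for random loop models on trees. \emph{Electron. J. Probab.} 26 (2021).
\bibitem{BU} J. E. Bj\"ornberg and D. Ueltschi. Critical parameter of random loop model on trees. \emph{Ann. Appl. Probab.} 28 (2018), 2063--2082.
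\bibitem{ES} D. Elboim and A. Sly. Infinite cycles in the interchange process in five dimensions. arXiv:2211.17023.
\bibitem{FMS} L. R. Fontes, F. P. Machado and A. Sarkar. The critical probability for the frog model is not a monotonic function of the graph. \emph{J. Appl. Probab.} 41 (2004), 292--298.
\bibitem{GR} S. Gallo and P. M. Rodriguez. Frog models on trees through renewal theory. \emph{J. Appl. Probab.} 55 (2018), 887--899.
\bibitem{Ha1} A. Hammond. Infinite cycles in the random stirring model on trees. \emph{Bull. Inst. Math. Acad. Sin. (N.S.)} 8 (2013), 85--104.
\bibitem{Ha2} A. Hammond. Sharp phase transition in the random stirring model on trees. \emph{Probab. Theory Related Fields} 161 (2015), 429--448.
\bibitem{HH} A. Hammond and M. Hegde. Critical point for infinite cycles in a random loop model on trees. \emph{Ann. Appl. Probab.} 29 (2019), 2067--2088.
\bibitem{HZ} J. Harer and D. Zagier. The Euler characteristic of the moduli space of curves. \emph{Invent. Math.} 85 (1986), 457--485.
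\bibitem{KLM} A. Klippel, B. Lees and C. M\"onch. Infinite-mean Galton--Watson trees have zero random-interchange threshold. arXiv:2610.08149.
\bibitem{LP} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem{Sc} O. Schramm. Compositions of random transpositions. \emph{Israel J. Math.} 147 (2005), 221--243.
\bibitem{To} B. T\'oth. Improved lower bound on the thermodynamic pressure of the spin $1/2$ Heisenberg ferromagnet. \emph{Lett. Math. Phys.} 28 (1993), 75--84.
\bibitem{Ue} D. Ueltschi. Random loop representations for quantum spin systems. \emph{J. Math. Phys.} 54 (2013), 083301.
\end{thebibliography}
\end{document}
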